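\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{palatino}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Zygmund singular integrals, one scale at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

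\begin{document}

\allowdisplaybreaks

\begin{abstract}
Hyt\"onen, Li, Martikainen and Vuorinen represented singular integrals adapted to the dilations $(x_1,x_2,x_3)\mapsto(\delta_1x_1,\delta_2x_2,\delta_1\delta_2x_3)$ as averages of dyadic shifts, and found the kernel decay needed for estimates with Zygmund $A_p$ weights. We give a short proof of their theorem. The weighted bounds come from the single-scale pieces of the operator, with no weighted theory of shifts, and they hold for all H\"older exponents of the kernel. The counterexample below the critical decay is an explicit integrable kernel acting on the indicator of a cube.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General background: singular integrals and their dilations}
A class of singular integrals
\[
Tf(x)=\int K(x,y)f(y)\ud y
\]
is usually tied to a group of dilations, which dictates both the kernel estimates and the admissible weights. For the isotropic dilations of Calder\'on and Zygmund \cite{CZ}, one has the $A_p$ theory over cubes \cite{CF}, the $T1$ theorem \cite{DJ} and the dyadic representation theorem \cite{Hy}. When the coordinates are dilated independently, cubes give way to rectangles, and the corresponding results are in \cite{FS,Jo,Ma}. Groups between these two extremes were studied by Nagel--Wainger \cite{NW} and Ricci--Stein \cite{RS}.

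\subsection{Zygmund dilations; earlier results}
The basic intermediate example is the group of \emph{Zygmund dilations}
\[
(x_1,x_2,x_3)\mapsto(\delta_1x_1,\delta_2x_2,\delta_1\delta_2x_3),\qquad\delta_1,\delta_2>0.
\]
It preserves the \emph{Zygmund rectangles} $I=I^1\times I^2\times I^3$, those with $|I^3|=|I^1||I^2|$. Writing $\ave{w}_I$ for the average of $w$ over $I$, we say that a weight $w$ is in $A_{p,Z}$ if
\[
[w]_{A_{p,Z}}:=\sup_I\ave{w}_I\ave{w^{-1/(p-1)}}_I^{p-1}<\infty,
\]
where $I$ runs over these rectangles. Letting $I$ run over all axis-parallel rectangles gives the smaller class of \emph{strong $A_p$ weights}.

R.~Fefferman and Pipher \cite{FP} obtained $A_{p,Z}$ estimates for very smooth convolution operators. Han, Li, Lin and Tan \cite{HLLT} obtained unweighted estimates for H\"older continuous convolution kernels dominated by
\begin{equation}\label{eq:S}
S_\theta(z):=\frac{D_\theta(z)}{|z_1z_2z_3|},\qquad
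D_\theta(z):=\Big(\frac{|z_1z_2|}{|z_3|}+\frac{|z_3|}{|z_1z_2|}\Big)^{-\theta},\qquad 0<\theta\le1.
\end{equation}
Hyt\"onen, Li, Martikainen and Vuorinen \cite{HLMV} then treated non-convolution kernels by means of a dyadic representation, and showed that $\theta=1$ is the threshold for $A_{p,Z}$ estimates. Their method has since been carried over to bilinear operators and commutators \cite{ALM} and to flag singular integrals \cite{FLM}. We know of no other proof of their theorem.

\subsection{Contributions of this paper}
We give a new and much shorter proof of the main theorem of \cite{HLMV}. The operators, called CZZ operators there, are recalled in Section \ref{sec:SIO}. Their parameters are $\theta$ and two H\"older exponents $\alpha_1,\alpha_{23}\in(0,1]$. The Zygmund shifts are recalled in Definition \ref{def:shift}. For $k\in\N^3$, where $0\in\N$, let $|k|=k_1+k_2+k_3$ and
\[
c_k:=(1+|k|)\,2^{-\alpha_1k_1-\min(\alpha_{23},\theta)k_2-\theta(k_3-k_1-k_2)_+}.
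\]

\begin{thm}\label{thm:main}
Let $T$ be a $(\theta,\alpha_1,\alpha_{23})$-CZZ operator. Then $T$ extends boundedly to $L^2(\R^3)$, and there are Zygmund shifts $Q_{k,u,\sigma}$ of complexity $k$ on random dyadic lattices $\calD(\sigma)$ such that
\begin{equation}\label{eq:rep}
\pair{Tf}{g}=C\,\E_\sigma\sum_{k\in\N^3}\sum_{u=1}^{45}c_k\pair{Q_{k,u,\sigma}f}{g},\qquad f,g\in L^2.
\end{equation}
Moreover, the following hold for $1<p<\infty$.
\begin{enumerate}[\rm(a)]
\item $T$ extends boundedly to $L^p(w)$ for every strong $A_p$ weight $w$. For each $\theta<1$, however, some $(\theta,1,1)$-CZZ operator is unbounded on $L^p(w)$ for some $w\in A_{p,Z}$.
\item If $\theta=1$, or more generally if $T$ is a $(\log,\alpha_1,\alpha_{23})$-CZZ operator, then $T$ extends boundedly to $L^p(w)$ for every $w\in A_{p,Z}$.
\end{enumerate}
\end{thm}

The operators, the shifts and the constants $c_k$ are those of \cite{HLMV}. Part (b) is a little stronger than what is proved in \cite[Section 7]{HLMV}, where it is assumed that $\alpha_1=1$.

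No result of \cite{HLMV} is assumed. The outside tools are four standard facts about weights, stated in Section \ref{sec:tools}. We do not revisit the parts of \cite{HLMV} that lie outside the theorem, such as the examples of CZZ operators and the weighted bounds for individual shifts.

\subsection{About the proof}
As in \cite{HLMV}, we write $T=\sum_{m\in\Z^2}T_m$, where $T_m$ couples Haar functions on Zygmund rectangles of one common size. Three things are done differently.

First, the weighted estimates do not pass through the shifts. Let $\Delta_l$ be the Zygmund martingale differences. On unweighted $L^2$, cancellation makes $\Delta_jT_m\Delta_l$ exponentially small in $|j-m|+|l-m|$. On a weighted $L^2$ space, $T_m$ is bounded because of its size alone. Interpolation between these two facts finishes the proof. Since cancellation and weights never occur in the same estimate, we need neither the block square functions nor the sub- and super-Zygmund maximal functions of \cite{HLMV}. The same separation removes the restriction on $\alpha_1$.

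Second, the kernel majorant lies below a family of tensor products:
\begin{equation}\label{eq:tensor}
S_\theta(z)\le|z_1|^{s-1}|z_2|^{s-1}|z_3|^{-s-1},\qquad-\theta\le s\le\theta.
\end{equation}
This is just the inequality $(r+1/r)^{-\theta}\le r^s$. It reduces all Haar coefficients to a single one-dimensional integral, and replaces the nine lemmas of \cite[Section 8]{HLMV}.

Third, the counterexample is a direct computation. In \cite{HLMV} it is extracted from a family of kernels by the closed graph theorem.

Several ingredients are borrowed. Expansions over equal scales go back to Figiel \cite{Fi} and Beylkin--Coifman--Rokhlin \cite{BCR}. The Zygmund version and the corrected Haar functions of Section \ref{sec:orth} are from \cite{HLMV}, as are the arguments for Lemma \ref{lem:weights}(i),(ii). The averaging in Section \ref{sec:rep} uses the random lattices of \cite{NTV,Hy} and a variant of the goodness of \cite{GH}. Almost orthogonality of single-scale pieces has been part of $T1$ theory since \cite{DJ}; see \cite{Li} for a recent use. Interpolating unweighted decay against uniform weighted bounds is the method of Duoandikoetxea and Rubio de Francia \cite{DR}. Interpolation with change of measure also appears in \cite{HLMV}, for maximal functions, and in \cite{FLM}.

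\section{Zygmund singular integrals}\label{sec:SIO}

We recall the definition from \cite[Section 4]{HLMV}. The variables form two \emph{groups}, $x_1$ and $x_{23}=(x_2,x_3)$, which we index by $a\in\{1,23\}$. Accordingly, a rectangle is written $I=I^1\times I^{23}$. Rectangles are bounded and axis-parallel, and null sets are ignored when we call them disjoint. A \emph{step function} is a finite linear combination of indicators of rectangles. We consider a linear map $T$ from step functions to locally integrable functions, so that $\pair{Tf}{g}=\int(Tf)g$ is defined for step functions $f,g$.

For an interval $A$ with halves $A_l,A_r$, let $h_A^0=|A|^{-1/2}1_A$ and $h^1_A=|A|^{-1/2}(1_{A_l}-1_{A_r})$. For a rectangle $I$ in $\R^2$ or $\R^3$, let $h_I^\eps$ be the tensor product of the functions $h_{I^i}^{\eps_i}$. If $\eps\ne0$, this function has integral zero and is called \emph{cancellative}.

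\subsection{Kernel representations}
Write $z=x-y$. Let $\partial_1$ denote the increment of a kernel when one of $x_1,y_1$ is moved by $t_1$. Let $\partial_{23}$ denote the increment when one of $x_{23},y_{23}$ is moved by $(t_2,t_3)$. We always assume $|t_i|\le|z_i|/2$, and put
\[
\omega_1=\Big(\frac{|t_1|}{|z_1|}\Big)^{\alpha_1},\qquad
\omega_{23}=\Big(\frac{|t_2|}{|z_2|}+\frac{|t_3|}{|z_3|}\Big)^{\alpha_{23}}.
\]
The following are required for all rectangles $I,J$.
\begin{enumerate}[(K1)]
\item If $I^a$ and $J^a$ are disjoint in both groups, then $\pair{T1_I}{1_J}=\int_J\int_IK(x,y)\ud y\ud x$, where
\[
|K|\lesssim S_\theta(z),\qquad|\partial_aK|\lesssim\omega_aS_\theta(z),\qquad|\partial_1\partial_{23}K|\lesssim\omega_1\omega_{23}S_\theta(z).
\]
\item If $I^1=J^1$ and $I^{23},J^{23}$ are disjoint, then $\pair{T1_I}{1_J}=\int_{J^{23}}\int_{I^{23}}K_{I^1}(x_{23},y_{23})$, where
\[
|K_{I^1}|\lesssim|I^1|^2S_\theta(|I^1|,z_2,z_3),\qquad|\partial_{23}K_{I^1}|\lesssim\omega_{23}|I^1|^2S_\theta(|I^1|,z_2,z_3).
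\]
\item If $I^{23}=J^{23}$ and $I^1,J^1$ are disjoint, then $\pair{T1_I}{1_J}=\int_{J^1}\int_{I^1}K_{I^{23}}(x_1,y_1)$, where
\[
|K_{I^{23}}|\lesssim|I^{23}|/|z_1|,\qquad|\partial_1K_{I^{23}}|\lesssim\omega_1|I^{23}|/|z_1|.
\]
\end{enumerate}
These integrals converge absolutely. For (K1) and (K2), use \eqref{eq:tensor} with a small $s$, positive if $I^3,J^3$ are disjoint and negative otherwise.

\subsection{Weak boundedness and cancellation}
We also require:
\begin{enumerate}
\item[(WB)] $|\pair{T1_I}{1_I}|\lesssim|I|$ for all Zygmund rectangles $I$.
\item[(C)] For all rectangles $I,J$ and all cancellative Haar functions $h$ on $\R$ and $h'$ on $\R^2$,
\begin{align*}
\pair{T(1\otimes1_{I^{23}})}{h\otimes1_{J^{23}}}&=\pair{T(h\otimes1_{I^{23}})}{1\otimes1_{J^{23}}}=0,\\
\pair{T(1_{I^1}\otimes1)}{1_{J^1}\otimes h'}&=\pair{T(1_{I^1}\otimes h')}{1_{J^1}\otimes1}=0.
\end{align*}
\end{enumerate}
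A pairing in (C) means the limit obtained by replacing $1$ with indicators of intervals or rectangles that increase to $\R$ or $\R^2$. By dominated convergence, this agrees with the definition by kernel integrals in \cite{HLMV}.

\begin{defn}
We call $T$ a \emph{$(\theta,\alpha_1,\alpha_{23})$-CZZ operator} if it satisfies (K1)--(K3), (WB) and (C). If it does so with $D_1\log(1/D_1)$ in place of $D_\theta$, we call it a \emph{$(\log,\alpha_1,\alpha_{23})$-CZZ operator}.
\end{defn}

The conditions and their constants are invariant under translations and Zygmund dilations. Since
\begin{equation}\label{eq:log}
D_1\lesssim D_1\log(1/D_1)\lesssim_\theta D_\theta,\qquad\theta<1,
\end{equation}
the logarithmic class contains the class with $\theta=1$, and is contained in every class with $\theta<1$.

\section{Failure of weighted estimates below the threshold}\label{sec:fail}

Fix $1<p<\infty$. The following weights are comparable to members of the family introduced in \cite{HLMV}.

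\begin{lem}\label{lem:example}
Let $W(x)=|x_3|^{p-1}(|x_1x_2|+|x_3|)^p/|x_1x_2|$. Then $W^\gamma\in A_{p,Z}$ for $0<\gamma<1$.
\end{lem}

\begin{proof}
Let $I$ be a Zygmund rectangle. Put $r_i=\sup_{I^i}|x_i|$, and $t_i=|x_i|/r_i\le1$ for $x\in I$. We claim that
\begin{equation}\label{eq:W}
(t_1t_2t_3)^{p-1}\lesssim\frac{W(x)}{W(r)}\le\frac1{t_1t_2},\qquad x\in I.
\end{equation}
The upper bound is immediate. If $r_3\ge2|I^3|$, then $t_3\ge\frac12$ and $|x_1x_2|+|x_3|\ge\frac12t_1t_2(r_1r_2+r_3)$, which gives the lower bound. Otherwise $r_3<2|I^1||I^2|\le8r_1r_2$. Then $W(r)\sim(r_1r_2r_3)^{p-1}$, while $W(x)\ge|x_1x_2x_3|^{p-1}$, and the lower bound follows again.

Next, $\ave{t_i^{-\gamma}}_{I^i}\lesssim1$, because either $t_i\ge\frac12$ on $I^i$, or $I^i$ fills at least a quarter of $[-r_i,r_i]$. Hence \eqref{eq:W} gives $\ave{W^\gamma}_I\lesssim W(r)^\gamma$ and $\ave{W^{-\gamma/(p-1)}}_I\lesssim W(r)^{-\gamma/(p-1)}$.
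\end{proof}

\begin{prop}\label{prop:fail}
Let $0<\theta<1$, let $\psi\in C_c^\infty(\R)$ be odd and nonzero, and put
\[
K(z)=\psi(z_1)\psi(z_2)(1+z_3^2)^{-(1+\theta)/2},\qquad\gamma=\frac{(1+\theta)p-1}{2p-1}\in(0,1).
\]
Then $Tf=K*f$ is a $(\theta,1,1)$-CZZ operator, and $T1_{[0,1]^3}\notin L^p(W^\gamma)$.
\end{prop}

\begin{proof}
On the support of $K$, the product $|z_1z_2|$ is bounded, so that
\[
S_\theta(z)\gtrsim\min(|z_3|^{-1-\theta},|z_3|^{\theta-1})\ge(1+|z_3|)^{-1-\theta}.
\]
Thus $|z^e\partial^eK(z)|\lesssim S_\theta(z)$ for all multi-indices $e\in\{0,1\}^3$, and (K1) follows from the mean value theorem. As $\psi$ is odd, $\pair{T1_I}{1_J}=0$ whenever $I^1=J^1$ or $I^2=J^2$. This gives (WB), and also (K2) and (K3) with zero kernels. For an interval $A$, the function $\psi*1_A$ vanishes on any given bounded set once $A$ is large enough. This gives (C).

The continuous function $\psi*1_{[0,1]}$ is bounded away from zero on some bounded interval $B$. On $B\times B\times[2,\infty)$ we have $|T1_{[0,1]^3}|\gtrsim x_3^{-1-\theta}$ and $W\gtrsim x_3^{2p-1}$. Therefore $|T1_{[0,1]^3}|^pW^\gamma\gtrsim1/x_3$ on this set, and the integral diverges.
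\end{proof}

\begin{rem}
This kernel also belongs to the class of \cite{HLLT}. Each cancellation integral imposed there is taken over a range symmetric in $z_1$ or in $z_2$, and so it vanishes.
\end{rem}

\section{Multiresolution analysis at a single scale}\label{sec:MRA}

From now on, $T$ is a $(\theta,\alpha_1,\alpha_{23})$-CZZ operator.

\subsection{Dyadic notation and Haar coefficients}
Let $\calD=\calD^1\times\calD^2\times\calD^3$ be a product of dyadic lattices on $\R$. For $m\in\Z^2$, let $\calD_m$ consist of the $I\in\calD$ with side lengths $2^{m_1},2^{m_2},2^{m_1+m_2}$, and let $\calD_Z=\bigcup_m\calD_m$. We write $|m|=|m_1|+|m_2|$.

Let $E^1_j$ be the averaging in $x_1$ over the intervals of $\calD^1$ of length $2^j$. Let $E^{23}_m$ be the averaging in $x_{23}$ over the rectangles $I^{23}$ with $I\in\calD_m$. With $m'=(m_1,m_2-1)$, the \emph{Zygmund martingale differences} are
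\[
\Delta_m=(E^1_{m_1-1}-E^1_{m_1})(E^{23}_{m'}-E^{23}_m).
\]
They are mutually orthogonal projections on $L^2$. Summing first in $m_2$ and then in $m_1$ shows that $\sum_m\Delta_m$ is the identity.

For $n\in\Z^3$, let $I\dotplus n$ be the translate of $I$ by $(n_i|I^i|)_{i=1}^3$. Let $k(n)=(k_1,k_2,k_3)$, where $k_i\in\N$ is least with $2|n_i|\le2^{k_i}$. Then $2^{k_i}\sim1+|n_i|$, and each value $k$ is taken by $O(2^{|k|})$ vectors $n$.

A \emph{type} is a pair $u=(\eps,\eta)$ of elements of $\{0,1\}^3$ such that, in each group $a$, at least one of $\eps_a,\eta_a$ is nonzero. There are $3\cdot15=45$ types. The next proposition is proved in Section \ref{sec:coef}, directly from (K1)--(K3) and (WB).

\begin{prop}\label{prop:coef}
Let $I\in\calD_Z$, $J=I\dotplus n$ and $k=k(n)$. Then
\begin{align}
|\pair{Th_I^\eps}{h_J^\eta}|&\lesssim(1+|k|)2^{-|k|}&&\text{for all }\eps,\eta,\label{eq:coef0}\\
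|\pair{Th_I^\eps}{h_J^\eta}|&\lesssim c_k2^{-|k|}&&\text{if $(\eps,\eta)$ is a type.}\label{eq:coef}
\end{align}
\end{prop}

All sums over $k$ will be controlled by the same observation. Since $|k|\le2(k_1+k_2)+(k_3-k_1-k_2)_+$, we have
\begin{equation}\label{eq:decay}
c_k2^{\beta(k_3-k_1-k_2)_+}\le(1+|k|)2^{-\frac12\min(\alpha_1,\alpha_{23},\theta-\beta)|k|},\qquad0\le\beta<\theta.
\end{equation}

\subsection{Resolution of the operator}
Define the \emph{single-scale operators} by
\begin{equation}\label{eq:Tm}
\pair{T_mf}{g}=\sum_{u=(\eps,\eta)}\ \sum_{I,J\in\calD_m}\pair{Th_I^\eps}{h_J^\eta}\pair{f}{h_I^\eps}\pair{g}{h_J^\eta},
\end{equation}
where $u$ runs over the types. Fix $n$ with $J=I\dotplus n$ and apply the Cauchy--Schwarz inequality in $I$. By \eqref{eq:coef}, the series converges absolutely for $f,g\in L^2$, and $\|T_m\|_{L^2\to L^2}\lesssim\sum_kc_k<\infty$.

\begin{lem}\label{lem:resolution}
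If $f,g$ are finite linear combinations of indicators of members of $\calD$, then $\pair{Tf}{g}=\sum_{m_1}\sum_{m_2}\pair{T_mf}{g}$.
\end{lem}

\begin{proof}
Write $B(A)=\pair{TAf}{Ag}$. The operator $E^1_{m_1-1}E^{23}_{m'}$ projects onto the span of all $h_I^\eps$ with $I\in\calD_m$. Replacing its first factor by $E^1_{m_1}$ keeps the terms with $\eps_1=0$. Replacing its second factor by $E^{23}_m$ keeps those with $\eps_{23}=0$. By inclusion and exclusion,
\begin{align*}
\pair{T_mf}{g}={}&\big[B(E^1_{m_1-1}E^{23}_{m'})-B(E^1_{m_1-1}E^{23}_m)\big]\\
&-\big[B(E^1_{m_1}E^{23}_{m'})-B(E^1_{m_1}E^{23}_m)\big].
\end{align*}
The sum over $m_2$ telescopes to $B(E^1_{m_1-1})-B(E^1_{m_1})$, and the sum of this over $m_1$ telescopes to $\pair{Tf}{g}$, provided that the end terms behave as expected.

At the fine end, the averaging operators act on $f$ and $g$ as the identity. For the coarse end, fix $l$ such that $f,g$ are constant on the members of $\calD_l$. All the averages above inherit this property. The right side of \eqref{eq:coef0} is in $\ell^2(\Z^3)$ as a function of $n$. Hence Young's inequality gives $|\pair{TF}{G}|\lesssim_l\|F\|_{4/3}\|G\|_{4/3}$ for step functions $F,G$ that are constant on the members of $\calD_l$. Coarse averages of $f$ and $g$ tend to $0$ in $L^{4/3}$, so the coarse end terms tend to $0$.
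\end{proof}

\subsection{Almost orthogonality}\label{sec:orth}
Given a type $u=(\eps,\eta)$ and $I,J\in\calD_m$, let $\Phi_{I,J}=\Phi^1\otimes\Phi^{23}$ and $\Psi_{I,J}=\Psi^1\otimes\Psi^{23}$, where
\[
\Phi^a=\begin{cases}h_{I^a}^{\eps_a},&\eps_a\ne0,\\h^0_{I^a}-h^0_{J^a},&\eps_a=0,\end{cases}\qquad
\Psi^a=\begin{cases}h_{J^a}^{\eta_a},&\eta_a\ne0,\\h^0_{J^a}-h^0_{I^a},&\eta_a=0.\end{cases}
\]
Set $b^u_{I,J}(f,g)=\pair{Th_I^\eps}{h_J^\eta}\pair{f}{\Phi_{I,J}}\pair{g}{\Psi_{I,J}}$.

\begin{lem}\label{lem:orth}
For $f,g\in L^2$ we have
\begin{equation}\label{eq:Tmb}
\pair{T_mf}{g}=\sum_u\sum_{I,J\in\calD_m}b^u_{I,J}(f,g).
\end{equation}
Moreover, there is $\kappa>0$ such that, for all $j,l,m\in\Z^2$,
\begin{equation}\label{eq:orth}
\sum_u\sum_{I,J\in\calD_m}|b^u_{I,J}(\Delta_lf,\Delta_jg)|\lesssim2^{-\kappa|l-m|-\kappa|j-m|}\|\Delta_lf\|_2\|\Delta_jg\|_2.
\end{equation}
\end{lem}

\begin{proof}
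We pass from \eqref{eq:Tm} to \eqref{eq:Tmb} one group at a time. All the series involved converge absolutely, for the same reason as \eqref{eq:Tm}. Suppose that $\eps_a=0$, so that $\eta_a\ne0$. Subtracting $h^0_{J^a}$ from $h^0_{I^a}$ in the pairing with $f$ creates terms in which $I^a$ occurs only in the coefficient $\pair{Th_I^\eps}{h_J^\eta}$. The sum of this coefficient over $I^a$ vanishes by (C). The case $\eta_a=0$ is symmetric, with a sum over $J^a$. This proves \eqref{eq:Tmb}.

Fix $u$ and $n$, and let $k=k(n)$ and $F=\Delta_lf$. We claim that
\begin{equation}\label{eq:bessel}
\Big(\sum_{I\in\calD_m}|\pair{F}{\Phi_{I,I\dotplus n}}|^2\Big)^{1/2}\lesssim\min\big(1,2^{(3|k|-|l-m|)/6}\big)\|F\|_2.
\end{equation}
Let $\ell_i$ be the side lengths of the members of $\calD_m$, and let $\tau_a$ shift the variables $x_i$ of group $a$ by $n_i\ell_i$. Then
\[
\pair{F}{\Phi_{I,I\dotplus n}}=\pair{GF}{h_I^\eps},\qquad G=\prod_{a:\,\eps_a=0}(\mathrm{Id}-\tau_a).
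\]
By Bessel's inequality, the left side of \eqref{eq:bessel} is at most $\|GF\|_2\le4\|F\|_2$. It remains to obtain the second bound when $l\ne m$.

The members of $\calD_l$ have side lengths $2^{d_i}\ell_i$, where $(d_1,d_2)=l-m$ and $d_3=d_1+d_2$. There is a group $a$ in which all the $d_i$ have the same sign and satisfy $|d_i|\ge|l-m|/3$. Indeed, take $a=1$ if $|d_2|\le2|d_1|$, and $a=23$ otherwise.

If this sign is negative, then $F$ has integral zero in $x_a$ over the children of $I^a$ and $(I\dotplus n)^a$. As $\Phi^a$ is constant on these children, all the pairings vanish. If the sign is positive, then $F$ is constant in each variable $x_i$ of the group on the dyadic intervals of length $2^{d_i-1}\ell_i\ge\ell_i$. For $\eps_a\ne0$, the pairings vanish again. For $\eps_a=0$, note that the shift by $n_i\ell_i$ changes $F$ only on a fraction at most $|n_i|2^{1-d_i}$ of each such interval. Therefore
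\[
\|GF\|_2^2\lesssim\|F-\tau_aF\|_2^2\lesssim\sum_{i\text{ in group }a}|n_i|2^{-d_i}\|F\|_2^2\lesssim2^{|k|-|l-m|/3}\|F\|_2^2.
\]
This proves \eqref{eq:bessel}. By symmetry, the same bound holds for $\Psi$.

For $0<\kappa\le\frac16$, the minimum in \eqref{eq:bessel} is at most $2^{\kappa(3|k|-|l-m|)}$. Now use \eqref{eq:coef} and the Cauchy--Schwarz inequality in $I$, and sum over $n$. This gives \eqref{eq:orth} with a constant $\lesssim\sum_kc_k2^{6\kappa|k|}$, which is finite for small $\kappa$ by \eqref{eq:decay}.
\end{proof}

\begin{prop}\label{prop:L2}
The operator $T$ extends boundedly to $L^2$. For every lattice $\calD$ and all $f,g\in L^2$, we have $\pair{Tf}{g}=\sum_m\pair{T_mf}{g}$, and
\begin{equation}\label{eq:abs}
\sum_m\sum_u\sum_{I,J\in\calD_m}|b^u_{I,J}(f,g)|\lesssim\|f\|_2\|g\|_2
\end{equation}
with a constant independent of $\calD$.
\end{prop}

\begin{proof}
Expand $f=\sum_l\Delta_lf$ and $g=\sum_j\Delta_jg$, and apply \eqref{eq:orth}. Convolution with $2^{-\kappa|\cdot|}$ is bounded on $\ell^2(\Z^2)$, and \eqref{eq:abs} follows. Thus $\widetilde T=\sum_mT_m$ is bounded on $L^2$. By Lemma \ref{lem:resolution}, it has the same bilinear form as $T$ on step functions built from $\calD$.

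It remains to check that $T1_I=\widetilde T1_I$ for an arbitrary rectangle $I$. Choose rectangles $I_N\uparrow I$ that are finite unions of members of $\calD$. Let $J\in\calD$ have positive distance from the six planes that bound $I$. Cut $I$ and $I_N$ along the planes that bound $J$. For large $N$, each side of each piece either equals the corresponding side of $J$ or is disjoint from it. A piece of $I$ that equals $J$ is also a piece of $I_N$. The pairing of any other piece with $J$ is given by one of (K1)--(K3), and dominated convergence applies to it. Hence
\[
\pair{T1_I}{1_J}=\lim_N\pair{T1_{I_N}}{1_J}=\lim_N\pair{\widetilde T1_{I_N}}{1_J}=\pair{\widetilde T1_I}{1_J}.
\]
These rectangles $J$ determine a locally integrable function almost everywhere.
\end{proof}

\section{Zygmund shifts and the dyadic representation}\label{sec:rep}

For $I\in\calD$ and $k\in\N^3$, let $I^{(k)}\in\calD$ be the rectangle that contains $I$ and has side lengths $2^{k_i}|I^i|$. For $I,J$ of equal size, $H_{I^a,J^a}$ denotes any function that is supported on $I^a\cup J^a$, is constant on the children of $I^a$ and $J^a$, is bounded by $|I^a|^{-1/2}$, and has integral zero. We write $h_{I^a}$ for a cancellative Haar function on $I^a$.

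\begin{defn}[\cite{HLMV}]\label{def:shift}
A \emph{Zygmund shift} of complexity $k$ is an operator of the form
\[
\pair{Qf}{g}=\sum_{\substack{I,J\in\calD_Z\\I^{(k)}=J^{(k)}}}q_{IJ}\pair{f}{\phi^1\otimes\phi^{23}}\pair{g}{\psi^1\otimes\psi^{23}},\qquad|q_{IJ}|\le\frac{|I|}{|I^{(k)}|}=2^{-|k|}.
\]
For each group $a$, the pair $(\phi^a,\psi^a)$ has either the form $(H_{I^a,J^a},h_{J^a})$ in all terms, or the form $(h_{I^a},H_{I^a,J^a})$ in all terms.
\end{defn}

For each type, the pair $(\Phi^a,\Psi^a)$ of Section \ref{sec:orth} has the first form if $\eta_a\ne0$, and the second if $\eta_a=0$. So only the condition $I^{(k)}=J^{(k)}$ is missing from \eqref{eq:Tmb}, and averaging supplies it.

Let $\sigma=(\sigma^i_j)$, with $i\in\{1,2,3\}$ and $j\in\Z$, be independent and uniform in $\{0,1\}$. For $I$ in the standard dyadic lattice, let $I_\sigma$ be obtained by translating each $I^i$ by $\sum_{j:\,2^j<|I^i|}2^j\sigma^i_j$. These rectangles form the lattice $\calD(\sigma)$.

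\begin{proof}[Proof of \eqref{eq:rep}]
Fix a type $u$, a standard dyadic Zygmund rectangle $I$, and $n\in\Z^3$. Let $k=k(n)$ and $J_\sigma=I_\sigma\dotplus n$. The quantity $b^u_{I_\sigma,J_\sigma}(f,g)$ depends only on the digits $\sigma^i_j$ with $2^j<|I^i|$. The relative position of $I_\sigma$ in $I_\sigma^{(k)}$ depends only on the digits with $|I^i|\le2^j<2^{k_i}|I^i|$, and is uniformly distributed. Hence the event $\Omega=\{I_\sigma^{(k)}=J_\sigma^{(k)}\}$ is independent of $b^u_{I_\sigma,J_\sigma}(f,g)$, and has probability
\[
\pi(n)=\prod_{i=1}^3(1-|n_i|2^{-k_i})\ge\frac18.
\]
Thus $\E_\sigma b^u_{I_\sigma,J_\sigma}=\pi(n)^{-1}\E_\sigma[1_\Omega b^u_{I_\sigma,J_\sigma}]$.

Apply Proposition \ref{prop:L2} and \eqref{eq:Tmb} in $\calD(\sigma)$, take expectations, insert this identity, and collect the terms according to $u$ and $k$. The rearrangements are justified by \eqref{eq:abs}. We obtain \eqref{eq:rep}, where $Q_{k,u,\sigma}$ has the functions $\Phi_{I,J},\Psi_{I,J}$ and the coefficients
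\[
q_{IJ}=\frac{\pair{Th_I^\eps}{h_J^\eta}}{Cc_k\pi(n)}\quad\text{if $J=I\dotplus n$ with $k(n)=k$,}
\]
and $q_{IJ}=0$ otherwise. By \eqref{eq:coef}, $|q_{IJ}|\le2^{-|k|}$ if $C$ is large enough.
\end{proof}

\section{Weighted estimates}\label{sec:weights}

\subsection{Standard tools}\label{sec:tools}
We use the following known facts. In the first two, $w$ is an ordinary $A_2$ weight on $\R^d$, and the constants depend only on $d$ and on a bound for $[w]_{A_2}$.
\begin{enumerate}[(W1)]
\item \emph{Reverse H\"older inequality} \cite{CF}. For some $q>1$, we have $\ave{w^q}_Q\lesssim\ave{w}_Q^q$ for all cubes $Q$.
\item \emph{Dyadic square function} (see e.g.\ \cite{CMP2}). If $E_j$ is the averaging over the dyadic cubes of side $2^j$, then $\sum_j\|(E_{j-1}-E_j)f\|_{L^2(w)}^2\lesssim\|f\|_{L^2(w)}^2$.
\item \emph{Interpolation with change of measure} \cite{SW}. A linear operator with norm at most $M_0$ on $L^2$ and at most $M_1$ on $L^2(v)$ has norm at most $M_0^{1-s}M_1^s$ on $L^2(v^s)$, for $0<s<1$.
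\item \emph{Extrapolation} \cite{FP,CMP}. Consider either the strong or the Zygmund weight classes. Suppose that an operator is bounded on $L^2(w)$ for all $w$ in the $A_2$ class, with norm controlled by an increasing function of the characteristic of $w$. Then it is bounded on $L^p(w)$ for all $1<p<\infty$ and all $w$ in the corresponding $A_p$ class.
\end{enumerate}
For Zygmund weights, (W4) rests on the weighted maximal theorem in \cite{FP}. As in \cite{HLMV}, it is the means of reaching $p\ne2$.

\subsection{Zygmund weights}
For an arbitrary rectangle $R$, put
\[
[w]_R=\ave{w}_R\ave{w^{-1}}_R,\qquad\lambda(R)=\max\Big(1,\frac{|R^3|}{|R^1||R^2|}\Big).
\]
Recall that $[w]_R^{1/2}$ is the norm of $f\mapsto\ave{f}_R1_R$ on $L^2(w)$.

\begin{lem}\label{lem:weights}
Let $w\in A_{2,Z}$. With $q$ and the constants depending only on a bound for $[w]_{A_{2,Z}}$, we have:
\begin{enumerate}[\rm(i)]
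\item $\sum_m\|\Delta_mf\|_{L^2(w)}^2\lesssim\|f\|_{L^2(w)}^2$;
\item $w^q\in A_{2,Z}$ for some $q>1$;
\item $[w]_R\lesssim\lambda(R)^2$ for all rectangles $R$.
\end{enumerate}
\end{lem}

\begin{proof}
Two families of one-parameter weights have $A_2$ characteristic at most $[w]_{A_{2,Z}}$. The first consists of the slices $w(\cdot,x_{23})$ for almost every $x_{23}$. To see this, fix $I^1$ with rational endpoints and shrink $I^{23}$ to a point. The second consists of the partial averages $\ave{w}_{I^1}$ on $\R^2$, with respect to the rectangles satisfying $|I^3|=|I^1||I^2|$. This follows from $\ave{w}_{I^1}^{-1}\le\ave{w^{-1}}_{I^1}$. These rectangles become squares after a linear change of variables, so (W1) and (W2) apply to both families.

(i) Let $f_{I^1}(x_{23})=\int f(x)h_{I^1}(x_1)\ud x_1$. Since $h_{I^1}^2=1_{I^1}/|I^1|$, (W2) in the plane gives
\begin{align*}
\sum_{m_2}\|\Delta_mf\|_{L^2(w)}^2
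&=\sum_{|I^1|=2^{m_1}}\sum_{m_2}\|(E^{23}_{m'}-E^{23}_m)f_{I^1}\|^2_{L^2(\ave{w}_{I^1})}\\
&\lesssim\sum_{|I^1|=2^{m_1}}\|f_{I^1}\|^2_{L^2(\ave{w}_{I^1})}=\|(E^1_{m_1-1}-E^1_{m_1})f\|^2_{L^2(w)}.
\end{align*}
Now sum over $m_1$, using (W2) on the slices.

(ii) For a Zygmund rectangle $I$ and $q$ close to $1$, two applications of (W1) give $\ave{w^q}_I\lesssim\ave{\ave{w}_{I^1}^q}_{I^{23}}\lesssim\ave{w}_I^q$. The same holds for $w^{-1}$.

(iii) If $\lambda(R)>1$, stretching $R^1$ by the factor $\lambda(R)$ gives a Zygmund rectangle containing $R$. Hence $[w]_R\le\lambda(R)^2[w]_{A_{2,Z}}$. If $\lambda(R)=1$, we may enlarge $R^1$ by a factor at most $2$ so that it splits into intervals $A$ for which $A\times R^{23}$ is a Zygmund rectangle. To average over $R$, we can first average over each $A\times R^{23}$, and then average in $x_1$ over $R^1$. Both operations have norm at most $[w]_{A_{2,Z}}^{1/2}$ on $L^2(w)$.
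\end{proof}

\subsection{Boundedness of the operator}
Both positive assertions of Theorem \ref{thm:main} come from one estimate.

\begin{prop}\label{prop:weighted}
Let $0\le\beta<\theta$, and suppose that $[w]_R\lesssim\lambda(R)^{2\beta}$ for all rectangles $R$. Then $\|Tf\|_{L^2(w)}\lesssim\|f\|_{L^2(w)}$ for all step functions $f$.
\end{prop}

\begin{proof}
The hypothesis implies that $w\in A_{2,Z}$. Take $q$ from Lemma \ref{lem:weights}(ii), and let $v=w^{1-t+tq}$ with $0<t<1$. By H\"older's inequality, and Lemma \ref{lem:weights}(iii) for $w^q$,
\[
[v]_R\le[w]_R^{1-t}[w^q]_R^t\lesssim\lambda(R)^{2\beta'},\qquad\beta'=(1-t)\beta+t.
\]
Fix $t$ so small that $\beta'<\theta$. Note that $v\in A_{2,Z}$, and that $w=v^s$ for some $s\in(0,1)$.

We first show that the $T_m$ are uniformly bounded on $L^2(v)$. Consider the terms of \eqref{eq:Tm} with $J=I\dotplus n$ and a fixed value $k(n)=k$. If $R=J^{(k)}$, then $I$ lies in the concentric triple $3R$. By \eqref{eq:coef}, these terms contribute at most a constant times
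\[
c_k\sum_R\frac1{|R|}\int_{3R}|f|\int_{3R}|g|
\lesssim c_k\sum_R[v]_{3R}^{1/2}\|1_{3R}f\|_{L^2(v)}\|1_{3R}g\|_{L^2(v^{-1})}.
\]
Here the rectangles $R$ tile $\R^3$, their triples have bounded overlap, and $\lambda(3R)\le2^{(k_3-k_1-k_2)_+}$. So, by \eqref{eq:decay},
\[
\|T_m\|_{L^2(v)\to L^2(v)}\lesssim\sum_kc_k2^{\beta'(k_3-k_1-k_2)_+}<\infty.
\]

By Lemma \ref{lem:weights}(i), the $\Delta_l$ are also uniformly bounded on $L^2(v)$. Hence $\Delta_jT_m\Delta_l$ has norm $\lesssim1$ on $L^2(v)$. By Lemma \ref{lem:orth}, it has norm $\lesssim2^{-\kappa|l-m|-\kappa|j-m|}$ on $L^2$. With $\kappa'=(1-s)\kappa$, (W3) yields
\[
\|\Delta_jT_m\Delta_l\|_{L^2(w)\to L^2(w)}\lesssim2^{-\kappa'|l-m|-\kappa'|j-m|}.
\]
For step functions $f,g$, Proposition \ref{prop:L2} now gives
\begin{align*}
|\pair{Tf}{g}|&\le\sum_{j,l,m}|\pair{T_m\Delta_lf}{\Delta_jg}|\\
&\lesssim\sum_{j,l,m}2^{-\kappa'|l-m|-\kappa'|j-m|}\|\Delta_lf\|_{L^2(w)}\|\Delta_jg\|_{L^2(w^{-1})}\\
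&\lesssim\Big(\sum_l\|\Delta_lf\|_{L^2(w)}^2\Big)^{1/2}\Big(\sum_j\|\Delta_jg\|^2_{L^2(w^{-1})}\Big)^{1/2}.
\end{align*}
Apply Lemma \ref{lem:weights}(i) to $w$ and $w^{-1}$, and use duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(a)} and {\rm(b)}]
A strong $A_2$ weight satisfies the hypothesis of Proposition \ref{prop:weighted} with $\beta=0$. If $w\in A_{2,Z}$, then Jensen's inequality and Lemma \ref{lem:weights} give
\[
[w]_R\le[w^q]_R^{1/q}\lesssim\lambda(R)^{2/q},
\]
so the hypothesis holds with $\beta=1/q<1$. By \eqref{eq:log}, an operator as in (b) is a $(\theta,\alpha_1,\alpha_{23})$-CZZ operator for every $\theta<1$, and we choose $\theta\in(1/q,1)$.

In both cases, the resulting $L^2(w)$ bound depends on $w$ only through a bound for its characteristic. Thus (W4) gives all $p\in(1,\infty)$. The negative assertion in (a) follows from Lemma \ref{lem:example} and Proposition \ref{prop:fail}.
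\end{proof}

\section{Estimates of the Haar coefficients}\label{sec:coef}

It remains to prove Proposition \ref{prop:coef}. A \emph{cell} is a unit cube with integer vertices. Cells are Zygmund rectangles. For cells $P$ and $P'=P+\nu$, the size bounds in (K1)--(K3) and (WB) give $|\pair{T1_P}{1_{P'}}|\lesssim\mu(\nu)$, where
\[
\mu(\nu):=\begin{cases}
\int_{P'}\int_PS_\theta(x-y),&\nu_1\ne0,\ \nu_{23}\ne0,\\[2pt]
\int_{(P')^{23}}\int_{P^{23}}S_\theta(1,x_2-y_2,x_3-y_3),&\nu_1=0,\ \nu_{23}\ne0,\\[2pt]
\int_{(P')^1}\int_{P^1}|x_1-y_1|^{-1},&\nu_1\ne0,\ \nu_{23}=0,\\[2pt]
1,&\nu=0.
\end{cases}
\]

\begin{lem}\label{lem:cells}
Let $M_i=1+|\nu_i|$ and $L=1+\log(M_1M_2M_3)$. Then
\[
\mu(\nu)\lesssim\frac{L\,\rho(M)}{M_1M_2M_3},\qquad
\rho(M):=\min\Big(1,\frac{M_1M_2}{M_3}\Big)^\theta\min\Big(1,\frac{M_3}{M_2}\Big)^\theta.
\]
\end{lem}

\begin{proof}
For $j\in\Z$ and $|s|<1$, with $s>0$ if $j=0$, we have
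\begin{equation}\label{eq:1d}
\int_0^1\!\!\int_j^{j+1}|x-y|^{s-1}\ud x\ud y=\int_\R(1-|t-j|)_+|t|^{s-1}\ud t\lesssim\Gamma(j,s)(1+|j|)^{s-1},
\end{equation}
where $\Gamma(0,s)=1/s$, $\Gamma(\pm1,s)=1/(1+s)$, and $\Gamma(j,s)=1$ for $|j|\ge2$. If $\nu_{23}=0$, then $\rho(M)=1$, and the lemma follows from \eqref{eq:1d} with $s=0$.

Let $\nu_{23}\ne0$. By \eqref{eq:tensor} and \eqref{eq:1d},
\[
\mu(\nu)\lesssim\frac{\Gamma_1\Gamma_2\Gamma_3}{M_1M_2M_3}\Big(\frac{M_1M_2}{M_3}\Big)^s,
\]
where $\Gamma_2=\Gamma(\nu_2,s)$, $\Gamma_3=\Gamma(\nu_3,-s)$, and $\Gamma_1=\Gamma(\nu_1,s)$ unless $\nu_1=0$, in which case $\Gamma_1=1$. Here $s$ may be any number with $|s|<\theta$, provided that $s>0$ if $\nu_2=0$, and $s<0$ if $\nu_3=0$. Put $\delta=\theta/(2L)$, so that $M_i^\delta\lesssim1$, and choose $s$ as follows.
\begin{itemize}
\item If $M_3\ge M_1M_2$, take $s=\theta-\delta$. Then $\nu_3\ne0$, $\Gamma_1\Gamma_2\lesssim1$ and $\Gamma_3\le1/\delta$.
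\item If $M_2\le M_3<M_1M_2$, take $s=\delta$. Then $\nu_3\ne0$, $\Gamma_1\Gamma_3\lesssim1$ and $\Gamma_2\le1/\delta$.
\item If $M_3<M_2$, take $s=\delta-\theta$. Then $\nu_2\ne0$, $\Gamma_3\lesssim1$ and $\Gamma_1,\Gamma_2\le1/\delta$. Both $\Gamma_1$ and $\Gamma_2$ exceed $1$ only if $|\nu_1|=|\nu_2|=1$. This forces $\nu_3=0$, and then $1/\delta\lesssim1$.
\end{itemize}
In each case, $\Gamma_1\Gamma_2\Gamma_3\lesssim L$ and $(M_1M_2/M_3)^s\lesssim\rho(M)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coef}]
After a translation and a Zygmund dilation, $I=[0,2)\times[0,2)\times[0,4)$. Then $I$ and $J$ consist of $16$ cells each, and $h_I^\eps,h_J^\eta$ are constant on cells and bounded by $1$. Put $N_i=2^{k_i}$. If $P\subset I$ and $P+\nu\subset J$ are cells, then $1+|\nu_i|\sim N_i$. So Lemma \ref{lem:cells} gives
\begin{equation}\label{eq:mu}
\mu(\nu)\lesssim(1+|k|)2^{-|k|}\rho(N).
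\end{equation}
Expanding both Haar functions in cells proves \eqref{eq:coef0}, since $\rho\le1$.

Now let $(\eps,\eta)$ be a type. Call the group $1$ \emph{far} if $|n_1|\ge2$, and the group $23$ \emph{far} if both $|n_2|\ge2$ and $|n_3|\ge2$. In each group that is not far, expand the two Haar factors into indicators of unit intervals or unit squares. Any two of these are equal or disjoint. In each far group, leave the two factors as they are; their supports are disjoint. We obtain boundedly many terms, each covered by one of (K1)--(K3) and (WB).

In a far group $a$, one of the two Haar factors has integral zero. We may therefore subtract from the kernel its value with the variable of that factor placed at the centre of $I^a$ or $J^a$. This replaces the kernel by its increment $\partial_a$, or by $\partial_1\partial_{23}$ if both groups are far. Being far guarantees that $|t_i|\le|z_i|/2$. The H\"older bounds then improve the size bound by the factor
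\[
\omega_1\lesssim N_1^{-\alpha_1}\quad\text{if $1$ is far},\qquad
\omega_{23}\lesssim\min(N_2,N_3)^{-\alpha_{23}}\quad\text{if $23$ is far}.
\]
For a group that is not far, the corresponding right side is comparable to $1$. Integrating over the cells and using \eqref{eq:mu}, we get in all cases
\[
|\pair{Th_I^\eps}{h_J^\eta}|\lesssim(1+|k|)2^{-|k|}N_1^{-\alpha_1}\min(N_2,N_3)^{-\alpha_{23}}\rho(N).
\]
Finally,
\[
\min(N_2,N_3)^{-\alpha_{23}}\min(1,N_3/N_2)^\theta\le N_2^{-\min(\alpha_{23},\theta)},
\]
as one sees by lowering both exponents to their minimum. The other factor of $\rho(N)$ equals $2^{-\theta(k_3-k_1-k_2)_+}$. This proves \eqref{eq:coef}, and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} E. Airta, K. Li and H. Martikainen, \emph{Zygmund dilations: bilinear analysis and commutator estimates}, arXiv:2301.13655.

\bibitem{BCR} G. Beylkin, R. Coifman and V. Rokhlin, \emph{Fast wavelet transforms and numerical algorithms I}, Comm. Pure Appl. Math. \textbf{44} (1991), 141--183.

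\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On the existence of certain singular integrals}, Acta Math. \textbf{88} (1952), 85--139.

\bibitem{CF} R. R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. \textbf{51} (1974), 241--250.

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell and C. P\'erez, \emph{Weights, extrapolation and the theory of Rubio de Francia}, Birkh\"auser, Basel, 2011.

\bibitem{CMP2} D. Cruz-Uribe, J. M. Martell and C. P\'erez, \emph{Sharp weighted estimates for classical operators}, Adv. Math. \textbf{229} (2012), 408--441.

\bibitem{DJ} G. David and J.-L. Journ\'e, \emph{A boundedness criterion for generalized Calder\'on--Zygmund operators}, Ann. of Math. \textbf{120} (1984), 371--397.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. \textbf{84} (1986), 541--561.

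\bibitem{FP} R. Fefferman and J. Pipher, \emph{Multiparameter operators and sharp weighted inequalities}, Amer. J. Math. \textbf{119} (1997), 337--369.

\bibitem{FS} R. Fefferman and E. M. Stein, \emph{Singular integrals on product spaces}, Adv. Math. \textbf{45} (1982), 117--143.

\bibitem{Fi} T. Figiel, \emph{Singular integral operators: a martingale approach}, in Geometry of Banach Spaces (Strobl, 1989), Cambridge Univ. Press, 1990, 95--110.

\bibitem{FLM} B. Foster, K. Li and H. Martikainen, \emph{Flag multiresolutions: $T1$, paraproducts and commutators}, arXiv:2609.38092.

\bibitem{GH} A. Grau de la Herr\'an and T. Hyt\"onen, \emph{Dyadic representation and boundedness of nonhomogeneous Calder\'on--Zygmund operators with mild kernel regularity}, Michigan Math. J. \textbf{67} (2018), 757--786.

\bibitem{HLLT} Y. Han, J. Li, C.-C. Lin and C. Tan, \emph{Singular integrals associated with Zygmund dilations}, J. Geom. Anal. \textbf{29} (2019), 2410--2455.

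\bibitem{Hy} T. Hyt\"onen, \emph{The sharp weighted bound for general Calder\'on--Zygmund operators}, Ann. of Math. \textbf{175} (2012), 1473--1506.

\bibitem{HLMV} T. Hyt\"onen, K. Li, H. Martikainen and E. Vuorinen, \emph{Multiresolution analysis and Zygmund dilations}, Amer. J. Math.; cited here from arXiv:2203.15777.

\bibitem{Jo} J.-L. Journ\'e, \emph{Calder\'on--Zygmund operators on product spaces}, Rev. Mat. Iberoam. \textbf{1} (1985), 55--91.

\bibitem{Li} K. Li, \emph{The $T1$ theorem under Dini regularity}, arXiv:2611.30870.

\bibitem{Ma} H. Martikainen, \emph{Representation of bi-parameter singular integrals by dyadic operators}, Adv. Math. \textbf{229} (2012), 1734--1761.

\bibitem{NW} A. Nagel and S. Wainger, \emph{$L^2$ boundedness of Hilbert transforms along surfaces and convolution operators homogeneous with respect to a multiple parameter group}, Amer. J. Math. \textbf{99} (1977), 761--785.

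\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. \textbf{190} (2003), 151--239.

\bibitem{RS} F. Ricci and E. M. Stein, \emph{Multiparameter singular integrals and maximal functions}, Ann. Inst. Fourier \textbf{42} (1992), 637--670.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Interpolation of operators with change of measures}, Trans. Amer. Math. Soc. \textbf{87} (1958), 159--172.

\end{thebibliography}

\end{document}
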